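\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main_theorem}{3-Manifolds Everywhere Theorem~\ref{theorem:main}}
\newtheorem*{commensurability_theorem}{Commensurability Theorem~\ref{theorem:commensurability}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\D{{\mathcal D}}

\title{3-Manifolds from Three Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calegari and Wilton proved that random groups, with few relators or at any density below one half, contain quasi-isometrically embedded fundamental groups of compact hyperbolic 3-manifolds with totally geodesic boundary. We give a short proof. It uses three copies of one relator, treats all ranks alike, and fails only with exponentially small probability.
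\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A presentation of a group is a box of jigsaw pieces. Each relator is a disk with a word written around it, and disks may be joined wherever their words agree. Joining two along each edge makes surfaces. Joining three along each edge, in the pattern of a soap film, makes spines of 3-manifolds.

When the presentation is random, it is easy to believe that nearly everything can be fitted together. The work lies in leaving nothing over, and in showing that the result survives in the group. The purpose of this paper is to make both steps short.

\subsection{Random groups}

Fix $k\ge 2$ and write $q=2k-1$. A {\em random group} is given by a presentation
$$G=\langle x_1,\dots,x_k \mid r_1,\dots,r_\ell\rangle$$
whose relators are independent, uniformly distributed, cyclically reduced words of length $n$. In the {\em few relators model} $\ell\ge1$ is fixed, and in the {\em density model} $\ell=\lfloor q^{Dn}\rfloor$. We treat the two together by fixing $0<D<1/2$ and assuming only that $1\le \ell\le q^{Dn}$. The length $n$ is always large compared with the other constants, and {\em with high probability} means with probability $1-O(e^{-cn})$ for some $c>0$.

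We often use the fact that at least half of the $2kq^{n-1}$ reduced words of length $n$ are cyclically reduced. It does not matter whether one samples words or cyclic words. The two laws differ only through proper powers, which occur among the relators with probability $O(\ell nq^{-n/2})$.

\subsection{Subgroups of random groups}

Random groups are hyperbolic, by Gromov \cite{Gromov}, and contain quasiconvex surface subgroups, by Calegari and Walker \cite{CWalker}. Dahmani asked whether a quasiconvex subgroup can also have a Sierpinski carpet as its boundary. Calegari and Wilton \cite{CWilton} answered this with the following theorem.

\begin{main_theorem}
Fix $k\ge2$. In the few relators model with $\ell\ge1$, or in the density model with $0<D<1/2$, the following holds with probability $1-O(e^{-cn})$ for some $c>0$. The random group $G$ contains infinitely many pairwise non-isomorphic, quasi-isometrically embedded subgroups, each isomorphic to the fundamental group of a compact hyperbolic 3-manifold with nonempty totally geodesic boundary.
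\end{main_theorem}

Their bound on the probability is $1-O(e^{-n^c})$. Their proof glues 648 copies of a relator (5,832 in rank 2) through eight intermediate stages. Calegari \cite{Calegari} extended it to reflection groups in all dimensions, with the same architecture. He works under simplifying assumptions on $k$ and on the divisibility of $n$, and then indicates how to remove them. We follow the general strategy of these three papers, but use none of their results.

\subsection{Commensurability}

Let $\Gamma(m)$ be the Coxeter group $[m,3,3]$, whose diagram is a path with edge labels $m,3,3$. Calegari and Wilton also showed that their subgroups can be made commensurable with some $\Gamma(m)$. Ours come in this form automatically, and we can make them different in a strong sense.

\begin{commensurability_theorem}
For any fixed $J$, with high probability $G$ contains $J$ pairwise incommensurable subgroups as in Theorem~\ref{theorem:main}, each isomorphic to a finite index subgroup of some $\Gamma(m)$ with $m\ge7$.
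\end{commensurability_theorem}

\subsection{Plan of the paper}

Section~\ref{section:spines} recalls spines. Ours are dual to triangulations with the same number of tetrahedra around every edge. Such a triangulation is visibly hyperbolic, so there is no need to prove acylindricity or to invoke Thurston's hyperbolization theorem.

In \S~\ref{section:thin} we glue three copies of a relator into a spine with long edges. The main new idea is a fixed graph with six loops, the {\em switchboard}. It is crossed by three words, the {\em markers}, and its covering spaces realize every possible way of wiring these words together. So we may cut the relator at markers and glue up the segments between them, with no regard for the order in which they occur. Most segments fall into triples with equal labels, and one move absorbs the rest. This replaces the tears, trades, cube and prism moves and adjustments of distribution in \cite{CWilton}, as well as the separate arguments for co-orientation and for rank 2.

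In \S~\ref{section:convex} we arrange that long subwords of the relator appear in the spine only where they should. The construction leaves us free to choose the triples, and a double count shows that some choice works. This replaces the bead decomposition. Section~\ref{section:main} deduces the main theorem from a single count of diagrams, and \S~\ref{section:commensurability} treats commensurability.

Several ideas are borrowed. Thin spines, and the description of gluing moves by covering spaces, come from \cite{CWilton}; general finite covers are used for this purpose in \cite{Calegari}. Correcting a random matching from a reservoir is the method of \cite{CWalker,CWilton}, known in combinatorics as absorption \cite{RRS}. Each loop of the switchboard is dual to the one-tetrahedron solid torus \cite{JR}. The double count is a form of the planting argument of Achlioptas and Coja-Oghlan \cite{AC}. The count of diagrams is due to Gromov and Ollivier \cite{Gromov,Ollivier_invitation}. Its application to thin graphs, and the notion of convexity that we use, are from \cite{CWalker}.

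\section{Spines}\label{section:spines}

\subsection{Strands and orientations}

A {\em corner} of a graph is an unordered pair of distinct half-edges at a vertex.

\begin{definition}
A {\em partial spine} is a finite graph whose vertices have valence 4 or 1, together with a family of {\em strands}. Each strand is an immersed loop or an immersed path from leaf to leaf. Together they run over every edge three times and every corner once. The {\em degree} of a strand is the number of corners it uses. A {\em spine} is a partial spine without leaves. For a spine $Z$, we write $\overline M(Z)$ for the complex obtained by attaching a disk along each strand.
\end{definition}

An {\em orientation} of a partial spine is a cyclic order on the three passes over each directed edge, which is reversed when the direction is reversed. We require that the half-edges at each 4-valent vertex can be numbered $1,2,3,4$ so that their outward cyclic orders, written in terms of corners, are
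\begin{equation}\label{equation:orientation}
(12,13,14),\qquad (21,24,23),\qquad (31,32,34),\qquad (41,43,42).
\end{equation}
These are the boundary orientations of the faces $1,2,3,4$ of a tetrahedron, where $ij$ is the edge between faces $i$ and $j$. An odd renumbering reverses all four orders. In particular, a partial spine which is a tree can always be oriented.

\subsection{Hyperbolic structures}

For $0<\theta<\pi/3$ there is a compact {\em regular truncated tetrahedron} in hyperbolic space; see for instance \cite{FMP}. It has full tetrahedral symmetry. Its four hexagonal faces meet each other at angle $\theta$ along six {\em internal edges}, and meet its four triangular faces at right angles.

\begin{lemma}\label{lemma:hyperbolic}
Let $Z$ be a connected oriented spine whose strands all have the same degree $m\ge7$. Then $\overline M(Z)$ is homotopy equivalent to a compact orientable hyperbolic 3-manifold with nonempty totally geodesic boundary.
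\end{lemma}
\begin{proof}
Take a regular truncated tetrahedron with $\theta=2\pi/m$ for each vertex. Its hexagons correspond to half-edges, and its internal edges to corners. For each edge of $Z$, glue the two hexagons by the isometry which matches internal edges as the three passes match corners. By \eqref{equation:orientation} all these gluings reverse orientation.

Each strand now describes a cycle of $m$ wedges around an internal edge, with total angle $2\pi$. By orientability the cycle closes up without flipping the edge. So we obtain a hyperbolic manifold, and the triangles form its totally geodesic boundary. It retracts onto the 2-complex dual to the tetrahedra, which is $\overline M(Z)$.
\end{proof}

\subsection{Spines over a relator}

We label directed edges by words in the generators, with inverse words on opposite directions. The {\em length} of an edge is that of its label, and paths may begin and end at any break between letters.

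A labeled spine is {\em over $r$} if each strand, in a suitable direction, reads the cyclically reduced word $r$. Every corner lies on a strand, so such a spine is {\em folded}: a path is determined by its starting point and its label, and immersed paths have reduced labels. If $r$ is a relator of $G$ and $Z$ is connected, the labels define a homomorphism $\pi_1\overline M(Z)\to G$.

A spine with three strands of length $n$ has total length $n$. If its edges have length at least $\lambda$, then
\begin{equation}\label{equation:paths}
\text{there are at most } 6n\cdot 3^{s/\lambda} \text{ immersed paths of length } s\ge1.
\end{equation}

\section{The Thin Spine Theorem}\label{section:thin}

Fix an integer $\lambda\ge3$. Let $a,b$ be two of the generators, and put $A=a^\lambda$ and $B=b^\lambda$.

\subsection{The switchboard}

The {\em switchboard} $S$ is the following labeled graph, with its horizontal edges directed from left to right.
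\begin{center}
\begin{picture}(280,46)(0,0)
\put(0,12){\line(1,0){280}}
\multiput(40,12)(40,0){6}{\circle*{3}}
\multiput(40,22)(40,0){6}{\circle{20}}
\multiput(36,35)(40,0){6}{$B$}
\multiput(56,0)(40,0){5}{$A$}
\put(4,0){$A^4bA$}
\put(254,0){$Ab$}
\end{picture}
\end{center}
It has three strands, indexed by $j\in\Z/3$. Strand $j$ runs from left to right and winds $d_{ji}$ times around the $i$th loop, where
$$(d_{ji})=\left(\begin{array}{rr|rr|rr}
0&0&2&-1&-1&2\\
-1&2&0&0&2&-1\\
2&-1&-1&2&0&0
\end{array}\right).$$
Thus strand $j$ reads the reduced word
$$y_j=A^4b\,AB^{d_{j1}}AB^{d_{j2}}\cdots AB^{d_{j6}}A\,b$$
of length $h=17\lambda+2$. The six words $y_j^{\pm1}$ are the {\em markers}.

Distinct occurrences of markers in a word never overlap. Indeed, a nonempty suffix of $y_i$ which is a prefix of $y_j$ ends in $b$, so it begins with $A^4$, and $A^4$ occurs in $y_i$ only at the start. An overlap of $y_i$ with $y_j^{-1}$ cannot contain $a^{\pm1}$, so it would equate $b$ with $b^{-1}$.

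\begin{lemma}[Switchboard]\label{lemma:switchboard}
The graph $S$ is a partial spine with strands of degree 12. It has an orientation for which the cyclic order at both ends, from left to right, is $(y_0,y_1,y_2)$.

For any permutations $\sigma_0,\sigma_1,\sigma_2$ of a finite set $\Omega$, there is a covering of $S$ with fiber $\Omega$ in which the lift of strand $j$ starting at $\omega$ ends at $\sigma_j(\omega)$, for all $j$ and $\omega$.
\end{lemma}
\begin{proof}
Every column of the matrix is a permutation of $(0,2,-1)$. At a vertex, number the left and right half-edges $1,2$, and the initial and terminal halves of the loop $3,4$. The strands which wind $0$, $2$ and $-1$ times use the corners
$$12;\qquad 13,\ 43,\ 42;\qquad 14,\ 32$$
respectively. So each corner is used once, and each strand has degree $2(1+3+2)=12$.

The three passes over the loop join $31$ to $43$, $32$ to $41$, and $34$ to $42$. They take the order $(31,32,34)$ to $(43,41,42)$, which is opposite to $(41,43,42)$. Thus \eqref{equation:orientation} is consistent along the loop. The outward orders on half-edges 1 and 2 both list the winding numbers as $(0,2,-1)$, so the left-to-right order of the strands reverses at the vertex. Orient the vertices one after another so as to agree along the horizontal edges. After six reversals the order is unchanged.

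A covering is specified by a permutation on each edge. Number the three pairs of loops $j=0,1,2$. Put $\sigma_j^{-1}$ on both loops of pair $j$, put $\sigma_j$ on the horizontal edge just after this pair, and put the identity elsewhere. Strand $j$ skips these two loops, and picks up $\sigma_j$. Each other strand winds around them $2-1=1$ time in total, and picks up $\sigma_j\sigma_j^{-1}$.
\end{proof}

\subsection{Links and harnesses}

Let $L$ be a union of circles labeled by cyclically reduced words. A {\em marking} of $L$ is a choice of some of the occurrences of markers, at least one on each circle. The words between consecutive marked occurrences are the {\em gaps}; they may be empty. A gap $x$ and its two neighbors spell a reduced word $u^{-1}xv$, where $u$ and $v$ are markers. We write such a word as $[u,x,v]$ and call it a {\em link}. Its {\em exits} $u$ and $v$ are what one reads on leaving the gap. Read backwards, the same link is $[v,x^{-1},u]$.

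Define a rotation of the markers by $\rho(y_j)=y_{j+1}$ and $\rho(y_j^{-1})=y_{j-1}^{-1}$. It does not change first or last letters.

\begin{definition}
A {\em harness} is an oriented labeled partial spine without closed strands, with a marker assigned to each end of each strand. We require that
\begin{enumerate}
\item the markers at each leaf, in outward cyclic order, have the form $u,\rho u,\rho^2u$;
\item each strand and its two markers form a link, with these markers as exits; and
\item edges between 4-valent vertices have length $\lambda$. Other edges may have any length, including zero.
\end{enumerate}
We say that the harness {\em carries} this collection of links.
\end{definition}

For example, put $\tau[u,x,v]=[\rho^{-1}u,x,\rho v]$. A single edge labeled $x$ is a harness carrying the three links in this $\tau$-orbit. We call three such links a {\em triple}.

\begin{lemma}[Wiring]\label{lemma:wiring}
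Suppose that the links of a marked $L$ are carried by a harness $H$ with edges of length at most $\Lambda_0$, where $\Lambda_0\geq0$. Then the circles of $L$ are the strands of an oriented spine containing $H$, with edge lengths in $[\lambda,\Lambda_0+12\lambda]$. The degree of a circle is the sum of the degrees of its links in $H$, plus 12 for each marked occurrence.
\end{lemma}
\begin{proof}
Call a leaf of $H$ positive if its markers are $(y_0,y_1,y_2)$, and negative if they are $(y_2^{-1},y_1^{-1},y_0^{-1})$. A marked occurrence, traversed so that it reads $y_j$, leads from a positive leaf to a negative leaf. For each $j$ this gives a bijection from the positive leaves to the negative leaves.

By Lemma~\ref{lemma:switchboard}, some covering of $S$ realizes these three bijections. Attach its left ends to the positive leaves and its right ends to the negative leaves, and erase the resulting 2-valent vertices. The orientations agree, and the strands close up to form $L$. Every edge of the result either has length $\lambda$, or consists of an edge of $H$ and one or two end edges of the covering. These end edges have length between $\lambda$ and $6\lambda$.
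\end{proof}

\subsection{Caterpillars}

Any link, however long, can be glued up with the help of short ones.

\begin{lemma}[Caterpillar]\label{lemma:caterpillar}
Let $[u,x,v]$ be a link, and put $t=3\lfloor |x|/3\lambda\rfloor+1$. There is a harness with edges of length at most $3\lambda$ which carries this link and $3t+2$ others, its {\em companions}. The companions have gaps of length at most $4\lambda$. Of them, $t+4$ have degree 1 and $2(t-1)$ have degree 2.
\end{lemma}
\begin{proof}
On a segment labeled $x$, put vertices at distances $0,\lambda,\dots,(t-1)\lambda$ from the start, allowing end edges of length zero. The word $u^{-1}xv$ leaves each vertex by two distinct letters. Choose two further letters, as we may since $2k\ge4$. For each of these letters $z$, attach a leg labeled by a reduced word $zb$ or $zb^{-1}$.

Let one strand run along the whole segment. The other strands are determined by pairing the legs across each of the $t-1$ inner edges, in either way. This gives two strands of degree 2 over each inner edge. The strands of degree 1 are one between the legs at each vertex, and two over each end edge.

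Orient this tree. At the two ends of the segment, assign markers so that the long strand has exits $u$ and $v$. At the end of each leg, assign $y_0,y_1,y_2$ in cyclic order. The choice of legs makes all the resulting words reduced.
\end{proof}

\subsection{Templates}

To keep track of the freedom in the construction, we erase most of the relator.

A {\em template} is a word of length $n$ in letters and blanks, read cyclically, in which every maximal run of blanks has a marker on each side. These runs are the {\em slots}. The {\em shape} of a slot is $[u,s,v]$, where $s$ is its length and $u,v$ are its exits; $\tau$ acts on shapes as it does on links. A {\em matching} is a partition of the slots into sets of three whose shapes form a $\tau$-orbit. A {\em filling} is a cyclically reduced word obtained by filling in the blanks. It {\em fits} a matching if matched slots receive the same word.

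\begin{definition}\label{definition:admissible}
A template is {\em $\Lambda$-admissible} if its slots have length at most $\Lambda$, and for every matching $\mu$ there is an oriented spine $Z_\mu$ whose strands are three copies of the template, such that
\begin{enumerate}
\item the strands have equal degree, and all edge lengths lie in $[\lambda,\Lambda]$;
\item on each strand, matched slots run along the same path in $Z_\mu$; and
\item every filling $r$ which fits $\mu$ makes $Z_\mu$ a spine over $r$.
\end{enumerate}
\end{definition}

\begin{theorem}[Thin Spine Theorem]\label{theorem:thin}
Given $0<\epsilon<1$, for every sufficiently large $\lambda$ there is $\Lambda$ with the following property. With high probability, a random cyclically reduced word $r$ of length $n$ is a filling of a $\Lambda$-admissible template with at most $\epsilon n$ letters, and fits some matching.
\end{theorem}
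\begin{proof}
Take $\lambda$ so large that $3hq^{-h}\le\epsilon/2$.

\medskip
\noindent{\em Step 1: Marking.}
Mark each occurrence of a marker independently with probability $1/2$. First consider a bi-infinite random reduced word. Since markers do not overlap, the link $\omega=[u,x,v]$ begins at a given position with probability
$$p(\omega)=\frac{2^{-2-\#(x)}}{2k\,q^{|x|+2h-1}},$$
where $\#(x)$ counts the markers in $x$. Hence $p(\tau\omega)=p(\omega)>0$. Also $\sum_\omega p(\omega)(|x|+h)=1$, since the words $xv$ almost surely tile the line.

The {\em reservoir links} are the finitely many links
\begin{equation}\label{equation:reservoir}
[y_0,\ b^{-1}u^{-1}wvb,\ y_0],\qquad\text{where $[u,w,v]$ is a link with $|w|\le4\lambda$.}
\end{equation}
These words are reduced, since every marker ends in $b$ or $a^{-1}$. Their gaps have length at most $3h$. Choose $0<\eta\le\epsilon/20h$ so that $\eta\le p(\omega)/2$ for every reservoir link $\omega$. Then choose $\Lambda_0\ge3h$ so that
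$$\sum_{|x|\le\Lambda_0}p(\omega)(|x|+h)\ge1-\eta/2 .$$

In $n$ steps of a finite irreducible Markov chain, the frequency of a fixed finite pattern is within any prescribed error of its stationary value, with high probability (see \cite{DZ}, \S~3.1). We apply this to the chain of letters and coin tosses. Conditioning on being cyclically reduced at most doubles the probability of failure.

The marked occurrences of $y_j^{\pm1}$ have the same stationary frequency for each $j$, and it is less than $q^{-h}$. We make their numbers exactly equal by unmarking an arbitrarily small proportion of them, each of which destroys at most two links. So with high probability $r$ has a marking such that
\begin{enumerate}
\item[(a)] the number of marked occurrences of $y_j^{\pm1}$ is independent of $j$, and at most $q^{-h}n$; and
\item[(b)] each link $\omega$ with $|x|\le\Lambda_0$ occurs at least $(1-\eta/2)p(\omega)n$ times, in the direction of $r$.
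\end{enumerate}
The rest of the proof is deterministic.

\medskip
\noindent{\em Step 2: Triples and leftovers.}
Select $\lceil(1-\eta/2)p(\omega)n\rceil$ occurrences of each link in (b). Since $p$ is $\tau$-invariant, we can group them into triples. Call the remaining links {\em leftovers}. The sum of $|x|+h$ over the leftovers is at most $n-(1-\eta/2)^2n\le\eta n$. Choose a caterpillar for each leftover. As $3t+2\le|x|+h$, there are at most $\eta n$ companions in all.

Call a collection of links {\em balanced} if its multiset of exits is $\rho$-invariant. The links carried by a harness are balanced. The links of $r$ are balanced by (a), since each marked $y_j^{\pm1}$ supplies one exit $y_j$ and one exit $y_j^{-1}$. Subtracting the triples, we see that the leftovers are balanced. Subtracting these from the caterpillars, we see that the companions are balanced too.

In particular the number of leftovers is divisible by 3. Since $t\equiv1\pmod3$ in every caterpillar, the number of companions of each degree is also divisible by 3. Divide the companions into three lists, with equal numbers of each degree.

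\medskip
\noindent{\em Step 3: Absorption.}
For each companion $[u,w,v]$, set aside a separate triple containing the reservoir link \eqref{equation:reservoir}. There are enough of these by the choice of $\eta$.

Let $L$ consist of three copies $L_1,L_2,L_3$ of the marked word $r$. If the companion is on list $s$, then on $L_s$ alone, mark also the displayed $u^{-1}$ and $v$ in all three links of its triple. This replaces the triple on $L_s$ by three copies of $[u,w,v]$, together with the six links
\begin{equation}\label{equation:scraps}
[u^{-1},b,y_i],\quad [v^{-1},b,y_i]\qquad(i\in\Z/3).
\end{equation}

Now all the links of $L$ are carried by a harness. We have three copies of each leftover and of each companion, and these are carried by three copies of each caterpillar. The links \eqref{equation:scraps}, taken over all companions, form a $\tau$-invariant collection because the companions are balanced, so they fall into triples. The remaining links are still in their original triples, each within one $L_s$.

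Lemma~\ref{lemma:wiring} gives an oriented spine over $r$ with edge lengths in $[\lambda,\Lambda]$, where $\Lambda=\Lambda_0+12\lambda$. The three circles have the same leftovers, equally many marked occurrences, and equally many companions of each degree. So they have equal degree.

\medskip
\noindent{\em Step 4: Erasing.}
In $r$, blank out the gaps of the triples that were not set aside. The remaining letters lie in the markers of Step~1, in the gaps of leftovers, or in the gaps of triples that were set aside. Their number is at most
$$3hq^{-h}n+\eta n+9h\eta n\le\epsilon n.$$
The triples define a matching of this template, and $r$ fits it. Any other matching $\mu$ can be used in its place on all three circles, with the rest of the harness unchanged. The wiring does not depend on the contents of the slots, so it produces a spine $Z_\mu$ as in Definition~\ref{definition:admissible}.
\end{proof}

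\section{Convexity}\label{section:convex}

Fix $0<\beta<1/2$. A spine over $r$ is {\em $\beta$-convex} if, whenever a path $\gamma$ has the same label as an interval $I$ of length $\lceil\beta n\rceil$ in the cyclic word $r$, the path $\gamma$ is the image of $I$ on one of the strands.

The difficulty in proving convexity is that the spine depends on $r$. We get around it by choosing the spine first and the word afterwards.

\subsection{Counting fillings}

\begin{lemma}\label{lemma:fillings}
Let $\lambda\ge24$, and let $\mu$ be a matching of a $\Lambda$-admissible template with at most $\beta n/2$ letters. At most $q^{n/3}$ fillings fit $\mu$, and $Z_\mu$ is $\beta$-convex for all but at most
$$W=18n^2q^{\,n/3-\beta n/24}$$
of them.
\end{lemma}
\begin{proof}
A filling which fits $\mu$ is described by at most $n/3$ variable letters, each occupying three blanks. Order the variables one set of slots at a time, from left to right. Each has at most $q$ possible values given the earlier ones, since the filling is reduced. Every unit segment of $Z_\mu$ is labeled by a constant, a variable, or the inverse of a variable.

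By \eqref{equation:paths} there are at most $18n^2q^{\beta n/24}$ pairs $(I,\gamma)$, where $I$ is an interval and $\gamma$ an immersed path, both of length $\lceil\beta n\rceil$. Fix a pair in which $\gamma$ is not an image of $I$, and suppose that some filling which fits $\mu$ gives them the same label.

For each blank of $I$ we get an equation between its variable $\xi$ and the corresponding letter of $\gamma$. This equation is not $\xi=\xi^{-1}$, which has no solution. Nor is it $\xi=\xi$. For in that case, by Definition~\ref{definition:admissible}(2), the path $\gamma$ and an image of $I$ would cross the same directed segment at the same time. Since the spine is folded, they would coincide.

The interval $I$ contains at least $\beta n/2$ blanks, and so at least $\beta n/6$ distinct variables. Each is equated to a constant or, up to inversion, to another variable. Group the variables that are connected by equations. Each group either is tied to a constant, or has at least two members, all determined by the first. So at least $\beta n/12$ variables are determined by earlier ones, and at most $q^{n/3-\beta n/12}$ fillings solve the equations. Now sum over the pairs $(I,\gamma)$.
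\end{proof}

\subsection{Choosing the matching}

\begin{theorem}[Convex Spine Theorem]\label{theorem:convex}
For every sufficiently large $\lambda$ there is $\Lambda$ such that, with high probability, there is a $\beta$-convex oriented spine over $r$ with three strands of equal degree and all edge lengths in $[\lambda,\Lambda]$.
\end{theorem}
\begin{proof}
There are at most $(2ke/\epsilon)^{\epsilon n}$ templates with at most $\epsilon n$ letters. Choose $\epsilon\le\beta/2$ so that this is at most $q^{\beta n/48}$, and apply Theorem~\ref{theorem:thin}. Fix one such $\Lambda$-admissible template, along with its spines $Z_\mu$. Call a filling {\em bad} if it fits some matching, but $Z_\mu$ is not $\beta$-convex for any $\mu$ that it fits.

The group of shape-preserving permutations of the slots acts on the fillings, and acts transitively on the matchings. An orbit of fillings is determined by how often each word occurs in slots of each shape. Since slots have bounded length, the number of orbits is polynomial in $n$.

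Let $\mathcal O$ be an orbit containing a filling which fits some matching. Then the three shapes in any $\tau$-orbit receive the same multiset of words. Pick one shape from each $\tau$-orbit, and let $\nu$ be the number of ways to arrange these multisets in the slots of the chosen shapes. Then $|\mathcal O|=\nu^3$, and every matching is fitted by exactly $\nu$ members of $\mathcal O$. In particular $\nu\le q^{n/3}$.

Choose a matching $\mu$ uniformly at random, and then a uniformly random member of $\mathcal O$ which fits it. By symmetry this filling is uniformly distributed in $\mathcal O$. By Lemma~\ref{lemma:fillings} it is bad with probability at most $W/\nu$. So the number of bad fillings in $\mathcal O$ is at most
$$\nu^2W\le 18n^2q^{\,n-\beta n/24}.$$
Summing over orbits and templates bounds the number of bad words by a polynomial times $q^{n-\beta n/48}$. This is an exponentially small fraction of all cyclically reduced words.
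\end{proof}

When such a spine exists,
\begin{equation}\label{equation:pieces}
\text{no word of length $\lceil\beta n\rceil$ occurs at two places in the cyclic words $r^{\pm1}$.}
\end{equation}
Indeed, by convexity the two occurrences would trace the same path, on suitable strands. This path is longer than $\Lambda$, so it uses a corner, and each corner is used only once.

\section{3-Manifolds Everywhere}\label{section:main}

From now on $\beta=(1-2D)/10$ and $r=r_1$. We use the standard facts about van Kampen diagrams in \cite{LS}, Ch.~V.

\subsection{Local to global}

We need two deterministic results. The first is Ollivier's form of Gromov's local-to-global principle (\cite{Ollivier_invitation}, Thm.~60; see also \cite{Ollivier_small}), combined with the resulting bound on the hyperbolicity constant \cite{Ollivier_growth}.

\begin{theorem}\label{theorem:local_global}
There are integers $N_0$ and $C$, depending only on $\beta$, with the following property. Take a finite presentation whose relators are cyclically reduced of length $n$. Suppose that every reduced diagram $\D$ with $f\le N_0$ faces satisfies $|\partial\D|\ge2\beta nf$. Then every reduced diagram with $f$ faces satisfies $|\partial\D|\ge\beta nf$, and the Cayley graph is $Cn$-hyperbolic.
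\end{theorem}

\begin{theorem}[\cite{BH}, III.H.1.13]\label{theorem:local_geodesic}
In a $\delta$-hyperbolic geodesic space, a $\kappa$-local geodesic with $\kappa>8\delta$ is a $\bigl(\frac{\kappa+4\delta}{\kappa-4\delta},2\delta\bigr)$-quasigeodesic.
\end{theorem}

\subsection{Counting diagrams}

Let $N=\max(N_0,\lceil18C/\beta\rceil)$, and take $\lambda\ge2N/\beta$ large enough for Theorem~\ref{theorem:convex}. Condition on $r$, and fix a spine $Z$ as in that theorem. The relators $r_2,\dots,r_\ell$ are still independent and uniform, and the next estimate is uniform in $r$ and $Z$.

\begin{lemma}\label{lemma:diagrams}
With high probability the following holds. Let $\D$ be a reduced diagram for $G$, homeomorphic to a disk, with $f\le N$ faces. Let $\gamma$ be a subpath of $\partial\D$, possibly trivial, which has the label of an immersed path in $Z$. Suppose that no subpath of $\gamma$ of length at least $\beta n$ runs along a single face labeled $r$. Then
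$$|\partial\D|\ge2|\gamma|+2\beta nf.$$
\end{lemma}
\begin{proof}
Call a face {\em new} if it is labeled by one of $r_2,\dots,r_\ell$. The {\em scheme} of $(\D,\gamma)$ consists of the following data: the unlabeled planar complex, with a base point and a direction on each face; which faces are new, and which of these bear the same relator; and the path $\gamma$ with its label.

Cut the 1-skeleton at the ends of $\gamma$ and at the vertices of valence at least 3. By Euler's formula this gives at most $3f$ arcs. So, apart from the label of $\gamma$, there are polynomially many schemes. Since $|\gamma|\le Nn$, by \eqref{equation:paths} the number of schemes is at most a polynomial times $3^{Nn/\lambda}\le q^{\beta n/2}$.

Let $E$ be the number of edges which are interior or lie on $\gamma$. Those that are on no new face lie in arcs between two faces labeled $r$, or between such a face and $\gamma$. These arcs are shorter than $\beta n$, by \eqref{equation:pieces} and by hypothesis. They contribute at most $3\beta nf$ to $E$.

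List the distinct relators on new faces in order of their multiplicities $f_1\ge f_2\ge\cdots$. Order their letters first by relator and then by position. Each remaining edge counted by $E$ equates one of these letters, up to inversion, with a letter of $r$ or $\gamma$, or with an earlier letter. It cannot tie a letter to itself, since $\D$ is reduced and no letter is its own inverse. Call the letter determined in this way {\em forced}, and let $c_i$ be the number of forced letters in the $i$th relator. Each such letter appears $f_i$ times around the faces, so
$$E\le3\beta nf+\sum_i f_ic_i .$$

The numbers $c_i$ depend only on the scheme. A random cyclically reduced word with $c_i$ forced letters obeys its constraints with probability at most $2q^{-c_i}$. So the probability that some $j$ of $r_2,\dots,r_\ell$ can serve as the first $j$ relators of a given scheme is at most
$$2^jq^{\,jDn-(c_1+\dots+c_j)}.$$
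If $c_1+\dots+c_j>j(D+\beta)n$, this is less than $2^Nq^{-\beta n}$. Summing over schemes, we find that with high probability every scheme which occurs has $c_1+\dots+c_j\le j(D+\beta)n$ for all $j$. Since the $f_i$ decrease, summation by parts gives $\sum f_ic_i\le(D+\beta)nf$. Hence
$$2E\le2(D+4\beta)nf=(1-2\beta)nf.$$
Finally, counting the sides of faces gives $nf=2(E-|\gamma|)+|\partial\D|$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}[3-Manifolds Everywhere]\label{theorem:main}
Fix $k\ge2$. In the few relators model with $\ell\ge1$, or in the density model with $0<D<1/2$, the following holds with probability $1-O(e^{-cn})$ for some $c>0$. The random group $G$ contains infinitely many pairwise non-isomorphic, quasi-isometrically embedded subgroups, each isomorphic to the fundamental group of a compact hyperbolic 3-manifold with nonempty totally geodesic boundary.
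\end{theorem}
\begin{proof}
Assume the conclusions of Theorem~\ref{theorem:convex} and Lemma~\ref{lemma:diagrams}. Applying the lemma with $\gamma$ trivial to the disk components of a diagram verifies the hypothesis of Theorem~\ref{theorem:local_global}.

Replace $Z$ by one of its components. Its strands have the same degree $m\ge n/\Lambda\ge7$. By Lemma~\ref{lemma:hyperbolic}, $\overline M(Z)$ is homotopy equivalent to a manifold $M$ of the desired kind. Let $\widetilde Z$ be the 1-skeleton of the universal cover of $\overline M(Z)$, subdivided into unit edges. The labels give an equivariant 1-Lipschitz map from $\widetilde Z$ to the Cayley graph of $G$. We claim that it preserves the distance between any two vertices $z,z'$ at most $9Cn$ apart.

Let $\sigma$ be a geodesic between their images. Among all paths $\gamma$ from $z$ to $z'$ in $\widetilde Z$, and all diagrams $\D$ with boundary $\gamma\sigma^{-1}$, choose a pair with the fewest faces. We may take $\gamma$ to be immersed, since free reduction does not change the area of a word. The diagram is reduced. Comparison with a shortest path from $z$ to $z'$ shows that it has at most $18C/\beta\le N$ faces.

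No subpath of $\gamma$ of length at least $\beta n$ runs along a face labeled $r$. For by convexity such a subpath would run along a 2-cell of the universal cover, at the same position in $r$. We could then push $\gamma$ across this cell and delete the face.

Suppose that $\D$ has a face. Then some disk component of $\D$ is bounded by a subpath $\gamma'$ of $\gamma$ and a subpath $\sigma'$ of $\sigma$, where $\sigma'$ may be trivial. Indeed, if $\gamma$ is not embedded in $\D$, a minimal closed subpath of it bounds such a component. Otherwise $\gamma$ and $\sigma$ are both embedded, and $\D$ is a chain of disks and arcs. Lemma~\ref{lemma:diagrams} now gives $|\sigma'|>|\gamma'|$, which is impossible because $\sigma$ is a geodesic. So $\D$ has no faces, and $\gamma$ and $\sigma$ have the same label. This proves the claim.

By the claim and Theorem~\ref{theorem:local_geodesic}, geodesics in $\widetilde Z$ map to uniform quasigeodesics. Hence $\pi_1M\to G$ is a quasi-isometric embedding. Its kernel is therefore finite, and so trivial, since $\pi_1M$ is torsion-free.

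The finite covers of $M$ give further subgroups of the same kind. The group $\pi_1M$ is finitely generated and linear, hence residually finite, and $\chi(M)=\chi(\partial M)/2<0$. So these subgroups have infinitely many different Euler characteristics.
\end{proof}

\section{Commensurability}\label{section:commensurability}

\subsection{Varying the degree}

The manifolds we have built are determined up to commensurability by the degree $m$, and we can change $m$ by changing $\lambda$.

\begin{theorem}[Commensurability Theorem]\label{theorem:commensurability}
For any fixed $J$, with high probability $G$ contains $J$ pairwise incommensurable subgroups as in Theorem~\ref{theorem:main}, each isomorphic to a finite index subgroup of some $\Gamma(m)$ with $m\ge7$.
\end{theorem}
\begin{proof}
The universal cover of $M$ is tiled by regular truncated tetrahedra, with $m$ around each internal edge. The symmetry group of this tiling is generated by reflections in the walls of one of the 24 chambers of a tile, and is $\Gamma(m)$. It contains $\pi_1M$ with finite index.

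We have $n/\Lambda\le m\le n/\lambda$. Run the construction $J$ times, taking each $\lambda$ larger than the preceding $\Lambda$. This gives $J$ distinct values of $m$, all tending to infinity with $n$.

Compact orientable hyperbolic 3-manifolds with geodesic boundary are isometric if their fundamental groups are isomorphic \cite{Frigerio}. So the ratio of volume to boundary area is an invariant of the commensurability class of $\pi_1M$. This ratio is $V(\theta)/4(\pi-3\theta)$, where $V(\theta)$ is the volume of a tile and $\theta=2\pi/m$. As $\theta\to0$, the internal edges shrink to zero length and the tile converges to a regular ideal octahedron. Thus $V$ has a positive limit, while $V'\to0$ by Schl\"afli's formula. The ratio is therefore strictly increasing for small $\theta$, and it distinguishes our $J$ subgroups.
\end{proof}

\end{document}
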